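# Tight Bounds on Tile Reuse in Irreversible Self-Assembly

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines how often tiles can be reused in the abstract Tile Assembly Model with negative glues and irreversible single-tile attachments. Doty, Kari, and Masson showed that $t$ steps of assembly tie up $\Omega(t/g)$ tiles, where $g$ is the largest glue strength. We obtain two main results.

The first is an impossibility theorem that does not depend on the strengths. At temperature $\tau$, any $t$ steps cost $\Omega(\sqrt{t/\tau})$ tiles. If assemblies break along their weakest cuts, they cost $\Omega(t/(\tau\log 2\tau))$ tiles. Both bounds are tight, including the logarithm.

The second is a simulation of an $s$-space-bounded, $t$-time-bounded Turing machine at every temperature $\tau\ge2$. It uses assemblies of size $O(s)$ and costs $O(s+t/\tau)$ tiles. The earlier bounds were $O(s\cdot t)$ in this model and $O(s+t)$ with two-handed assembly.

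## 1 Introduction

In Winfree's abstract Tile Assembly Model (aTAM) [8], square tiles join a growing assembly one at a time. A tile may join when its glues hold it with total strength at least the temperature $\tau$. If some glues repel, an arriving tile can loosen others, which then fall off and might serve again. We ask how much work can be obtained from a tile in this way.

Doty, Kari, and Masson [1] proved that reuse is limited. They showed that the total bond strength after $t$ steps is at least $t/2$, so that $\Omega(t/g)$ tiles are bound if no glue is stronger than $g$. The designer chooses $g$, however, and bonds far stronger than $\tau$ are a routine tool in constructions with negative glues [3, 7]. For $g\ge t$ the bound says nothing. It leaves open whether a few very strong bonds could pay for an arbitrarily long process, even at temperature 2.

Our first contribution is to rule this out. We count a tile as recovered when it has fallen off alone and can start no growth of its own, and we charge for all other tiles. For large $t$, the least possible cost of $t$ steps is as follows.

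| Detachments | Glue strengths | Least cost |
|---|---|---|
| along any unstable cut | at most $g$, where $g\ge3\tau$ and $\tau\ge2$ | $\Theta\big(t/g+\sqrt{t/\tau}\big)$ |
| along a weakest cut | unrestricted | $\Theta\big(t/(\tau\log2\tau)\big)$ |

The hidden constants are absolute. An unstable assembly is always free to break along a weakest cut, so the second line limits what any design can guarantee. At temperature 2, one constant bounds the guaranteed number of steps per tile for all tile sets and all strengths.

Our second contribution is a construction that recycles tiles while it computes. It simulates $t$ moves of a Turing machine in space $s$ at cost $O(s+t/\tau)$. No assembly exceeds size $O(s)$, and every discarded assembly is terminal and has at most ten tiles. The dependence on $t$ is optimal at each fixed temperature. The dependence on $\tau$ is optimal for strengths $O(\tau)$, and within a factor $O(\log 2\tau)$ of optimal for arbitrary strengths.

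The simulation in [1] also keeps assemblies of size $O(s)$, but it discards a copy of the tape at each move and so uses $O(s\cdot t)$ tiles. Padilla et al. [4] reduced the fuel to a constant per move with active, signal-passing tiles. The closest later work is that of Schweller and Sherman [7], who achieved constant fuel with passive tiles. Their model is two-handed, meaning that whole gadgets attach in one step, and they set reuse aside by appeal to [1]. We borrow their plan of replacing small parts on a permanent tape, but we need only single-tile attachments, and our waste per move tends to zero as $\tau$ grows. On the other hand, in [7] only equal glues interact, whereas we follow [1] in letting unequal glues interact.

Reif, Sahu, and Yin [6] obtain unlimited reuse through reversible attachments, which our model excludes. The use of repulsion to veto unwanted attachments appears in [5].

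Section 2 defines the model. Section 3 states the bounds on reuse, which are proved in the appendix. Section 4 gives the simulation, and Section 5 lists what remains open.

## 2 Abstract Tile Assembly Model

We use the model of [1]. A *tile type* is an unrotatable unit square with a glue on each side. A strength function assigns an integer to each pair of glues. An *assembly* is a finite nonempty placement of tiles on $\mathbb Z^2$. Its *binding graph* joins every two adjacent tiles by an edge, weighted by the strength of the abutting glues.

A *cut* is a partition of an assembly into two nonempty parts. Its *strength* is the total weight of the edges between the parts. At temperature $\tau\in\mathbb Z^+$, a cut is *unstable* if its strength is less than $\tau$, and an assembly is *stable* if it has no unstable cut. A *tile assembly system* (TAS) $\mathcal T=(T,str,\sigma,\tau)$ consists of a finite tile set, a strength function, a stable seed assembly, and a temperature.

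A *run* is a sequence $S_0,S_1,\dots$ of multisets of assemblies with $S_0=\{\sigma\}$. Each *step* is one of the following.

- An *attachment* adds a new tile to one assembly, at an empty site where its edges have total strength at least $\tau$.
- A *detachment* replaces one assembly by the two sides of an unstable cut.

Steps may occur in any order, and detached parts may continue to grow. An assembly is *terminal* if no step applies to it. A run is *maximal* if it is infinite or ends with all assemblies terminal. In a *weakest-cut run*, every detachment uses a cut of minimum strength in the assembly being split.

A tile type is *sticky* if one of its sides can form a bond of strength at least $\tau$ with some tile type. Otherwise it is *inert*. A tile of $S_i$ is *recovered* if it is inert, is not a seed tile, and forms an assembly by itself. Such a tile is as good as a new one.

Let $N(S_i)$ be the number of tiles of $S_i$ that are not recovered. The *cost* of a run is $\max_iN(S_i)$. Section A.1 discusses this choice. Logarithms have base 2.

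## 3 Limits of Tile Reuse with Arbitrary Glue Strengths

We first restate the bound of [1] in terms of cost. Suppose that a run has $a$ attachments and $d$ detachments, with $t=a+d$. Then $S_t$ has $d+1$ assemblies and $|\sigma|+a$ tiles, so

$$d\le a+|\sigma|. \tag{1}$$

The total weight of all edges is nonnegative at the start, because the seed is stable. It rises by at least $\tau$ at an attachment and falls by at most $\tau-1$ at a detachment. If all strengths are at most $g$, where $g\ge\tau$, its final value is at most $2gN(S_t)$. Hence $a-\tau|\sigma|\le2gN(S_t)$, which gives

$$N(S_t)\ge t/(7g). \tag{2}$$

Our main theorem removes $g$.

**Theorem 3.1.** *There is an absolute constant $c>0$ such that the following hold for every run $S_0,\dots,S_t$ of every TAS at temperature $\tau$.*

*(a) The cost of the run is at least $c\sqrt{t/\tau}$.*

*(b) If it is a weakest-cut run, then $N(S_t)\ge c\,t/(\tau\log2\tau)$.*

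The proof is in Section A.2. It follows the amortized argument of [1], but leaves the strong bonds out of the potential. A detachment helped by a strong repulsion can then lower the potential by a large amount. Along a weakest cut, a large drop requires many disjoint paths between the two sides. The geometry of the grid limits how often such paths can exist.

The theorem also bounds the number of bound tiles, which is the measure used in [1].

**Corollary 3.2.** *If every maximal run of a TAS has at least $t$ steps, then the TAS can produce a multiset in which at least $c\,t/(\tau\log2\tau)-|\sigma|$ tiles lie in assemblies of size two or more.*

*Proof.* If an assembly has an unstable cut, then its weakest cut is unstable. So there is a weakest-cut run of $t$ steps. Apply Theorem 3.1(b), and then attach a partner to each sticky tile that is alone. ∎

Neither part of Theorem 3.1 can be improved.

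**Theorem 3.3.** *The following hold with absolute constants.*

*(a) Let $\tau\ge2$, $g\ge3\tau$ and $t\ge\tau$. Over all TASs at temperature $\tau$ with strengths in $[-g,g]$, the least cost of a run of $t$ steps is $\Theta(t/g+\sqrt{t/\tau})$.*

*(b) Let $\tau\ge1$ and $t\ge\tau^3\log2\tau$. Over all TASs at temperature $\tau$, the least cost of a weakest-cut run of $t$ steps is $\Theta(t/(\tau\log2\tau))$.*

The proof is in Section A.3. Informally, the quantity $\tau\log\tau$ arises as follows. The sites next to a sticky tile can host about $\tau$ steps before their weak bonds are as strong as they can be. They can then be reset by pulling against sticky tiles in another part of the assembly. The two parts never meet again, so later resets must reach over greater distances. The distance can double about $\log\tau$ times before a reset stops paying for itself.

## 4 Turing Machine Simulation

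Fix a deterministic Turing machine $M$ with one tape, infinite to the right. We assume that it moves its head at every move and never leaves the left end. Constants in this section depend only on $M$.

**Theorem 4.1.** *For every $\tau\ge2$ there are $O(\tau)$ tile types, with strengths of absolute value $O(\tau)$, and for every input $w$ a seed of size $O(|w|+1)$, with the following property. Suppose $M$ halts on $w$ after $t$ moves, using $s\ge\max(|w|,1)$ cells. Then in every maximal run at temperature $\tau$:*

1. *One assembly passes through encodings of the configurations of $M$ in order and ends terminal. Its size is always $O(s)$.*
2. *Every part detached from it is terminal and has at most ten tiles.*
3. *There are $\Theta(t)$ steps, and the cost is $O(s+t/\tau)$.*

Any simulation that spends at least one step on each move has a run of cost $\Omega(t/(\tau\log2\tau))$, by Theorem 3.1(b). If its strengths are $O(\tau)$, the cost is $\Omega(t/\tau)$, by (2).

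Section 4.2 proves the theorem for $\tau<22$, and Section 4.3 proves it for $\tau\ge22$. Each side of each tile type has its own glue, and every interaction not listed has strength 0.

### 4.1 Representing a Configuration

The symbols to the left and right of the head form two stacks, whose tops face each other across a *hole*. Number the pairs $\langle\text{state},\text{scanned symbol}\rangle$ by the elements of a cyclic group $\mathbb Z_q$.

A stack entry is a *record* $(\gamma,x,y)$. Here $\gamma$ is a tape symbol, $x\in\mathbb Z_q$ is the record's *share*, and $y$ is the share of the record beneath it. If the left and right tops are $a$ and $c$, then the current state and scanned symbol are given by the *code* $x(a)+x(c)$. Thus a tile entering the hole need not know which top is the more recent.

Suppose the code tells $M$ to write $\gamma'$, enter state $p$, and move right. We pop $c$ and push onto the left stack the record

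$$b(a,c)=\big(\gamma',\ \langle p,\gamma(c)\rangle-y(c),\ x(a)\big).$$

The new code is $\langle p,\gamma(c)\rangle$, as required. A left move is the mirror image. In both cases the pair $(a,c)$ determines the operation.

Initially the left stack holds dummy records, which are never popped. Its top has the initial code as its share, and all other shares are 0.

### 4.2 Low Temperatures

It suffices to obtain cost $O(s+t)$ at temperature 2. Multiplying all strengths by $\tau-1$ gives the same runs at temperature $\tau$, because an integer $z$ satisfies $(\tau-1)z\ge\tau$ exactly when $z\ge2$.

**Tiles.** A *piece* is a path of distinct tile types, numbered from 1, in which consecutive tiles have a bond of strength 20. A piece *in cell $i$* occupies the following sites, shifted by $(6i,0)$.

| Piece | Sites, in order |
|---|---|
| left | $(0,2),(0,1),(1,1),(2,1),(3,1),(3,2),(4,2),(5,2)$ |
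| right | the same, with the first coordinate negated |
| end | $(-4,0),(-3,0),(-3,1),(-3,2),(-4,2),(-5,2)$ |
| block | $(-4,0),\dots,(1,0),\ (1,-1),\ (1,-2),\dots,(5,-2),\ (5,-1),\dots,(2,-1)$ |

For each pair $(a,c)$ that calls for a move there is a left or right piece, according to the stack being pushed, which carries $b(a,c)$. For use in seeds there is also a left and a right piece for each record. There is one kind of block and one end piece. The end piece carries $(\text{blank},0,0)$.

The last tile of a left, right or end piece is its *tip*. The last four tiles of a block are its *ledge*. Pieces interact as follows.

1. Tile 1 of the piece for $(a,c)$ has $+1$ on its west with the tip of any left piece carrying $a$. It has $+1$ on its east with the tip of any right or end piece carrying $c$.
2. Tiles 2, 3, 4, 5 of a left or right piece have $+1,+1,+1,-1$, respectively, with the block tiles that belong directly beneath them.
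3. Tiles 1–4 of a block each have $+1$ with the ledge tile that belongs beneath them.
4. Tile 1 of the end piece has $+1$ with each of the two block tiles that belong to its west and south.
5. Tile 4 of a left piece has $-3$ on its north with tile 7 of any right piece, and likewise with left and right exchanged. Tile 4 of a left piece also has $-2$ on its south with tile 1 of the end piece.

A *resting* assembly has, for some $1\le j\le m$, blocks in cells $0,\dots,m$, left pieces in cells $0,\dots,j-1$, right pieces in cells $j+1,\dots,m$, and the end piece in cell $m+1$. All its pieces are complete. The seed is resting, with $j=1$.

```
 2   . . . . L . . L L L * E E E . .
 1   . . . . L L L L . . . . . E . .
 0   F F F F F F G G G G G G E E . .
-1   . . . . . F F F F F . G G G G G
-2   . . . . . F F F F F . G G G G G
```

*Figure 1: A resting assembly with $j=m=1$. F and G are blocks, L is a left piece, and E is the end piece. The next piece starts at the star.*

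**One move.** A resting assembly with a non-halting code evolves in three phases.

(a) The piece $P$ for the two top records starts at $(6j,2)$ and grows four tiles. Its fifth site is occupied by the piece $V$ that is to be popped.

(b) $V$ detaches.

(c) $P$ completes. If $V$ was the end piece, then concurrently a block grows in cell $m+1$, followed by an end piece in cell $m+2$.

The result is the resting assembly for the next configuration. We check that nothing else can happen in any assembly along the way.

**Attachments.** The next tile of an incomplete piece can attach whenever its site is empty. Any other attachment needs two bonds of strength $+1$.

Apart from first tiles, only tiles 3, 4 and 6 of a block have two such sides. They would need a tile above them, and the relevant tiles only ever stand on complete blocks. For first tiles, the possibilities are these.

- A left or right piece needs both tips, which determine it by rule 1. For a halting code there is no such piece.
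- A block needs a complete ledge below its first site and tile 4 of a left piece above. This happens only in (c), after the end piece has left.
- An end piece needs a complete last block. It cannot return to its old site, because tile 4 of $P$ reduces its strength there to $2-2=0$. So it starts only on the new block.

**Cuts that keep pieces whole.** Contract each piece, complete or not, to a vertex, and add the weights of parallel edges. Consecutive complete blocks are joined with weight 4. Every complete left, right or end piece is joined to the blocks with total weight 2. All contracted edges are nonnegative, except the edge $PV$ at the end of (a).

Suppose first that there is no negative edge. List the complete blocks from left to right, then the other complete pieces, then the incomplete pieces, beginning with $P$ if it is among them. Each vertex after the first has weight at least 2 to earlier vertices. So every cut has strength at least 2.

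At the end of (a), the weights are as follows.

| $V$ | $PV$ | $P$ to blocks | $P$ to its other neighbor |
|---|---|---|---|
| left or right piece | $-2$ | 3 | 1 |
| end piece | $-1$ | 2 | 1 |

With $PV$ deleted, the preceding argument still applies. So an unstable cut must separate $P$ from $V$.

If such a cut separates two blocks, its strength is at least $4-2$. The same holds if it separates two or more pieces from the blocks. The cut around $P$ alone has strength 2. This leaves the cut around $V$ alone. Its strength is 1, or 0 if $V$ is a left or right piece from the seed. It is therefore the only unstable cut of the contracted graph.

**Cuts that split a piece.** The bonds leaving any one piece have absolute values summing to at most 16. Moving a split piece wholly to one side therefore lowers the strength by at least $20-16=4$. After doing this for every split piece, we have a trivial partition or a cut of the contracted graph. Either has strength at least 0. So the original cut had strength at least 4.

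**Junk and cost.** A detached piece is complete and stable. No empty site touches two of its positive sides, so it is terminal. It has at most eight tiles. Each move attaches eight tiles, and 22 more if the tape is extended. The main assembly has $O(1)$ tiles per cell. This proves Theorem 4.1 for $\tau<22$. ∎

### 4.3 High Temperatures

We now store each record in a single inert tile, called a *token*. A token has a *level*, which determines how firmly it is held. A move pushes out one token by means of another whose level is greater by one, and the old token is recovered. Junk is needed only to lower a level or to extend the tape.

Let $\tau\ge22$ and $K=\lfloor(\tau-10)/4\rfloor\ge3$. Add a tape symbol $\square$, which $M$ never writes and on which it has no move. It marks unused cells.

**Tiles.** The *frame* is a row of tiles $U$ at height 0 above a row of tiles $D$ at height $-1$. The two stacks and the hole lie in row 1, and the frame spans exactly their columns. Adjacent frame tiles have strength $\tau-1$, as does every row-1 tile with a $U$ beneath it. We call these bonds *main*.

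Every row-1 tile type is either *left* or *right*. It has a *support* bond, on its west if it is left and on its east if it is right, with certain tokens of the same side. The types are as follows.

- A *plain token* exists for each side and record. It has level $2K$ and support $2K+1$ with every token of its side.
- A *move token* $(a,c,\lambda)$ exists for each pair $(a,c)$ that calls for a move. It belongs to the side being pushed, carries $b(a,c)$, and has level $\lambda$ and support $\lambda+1$.
  - If it is left, then $2K<\lambda\le3K$. It is supported by tokens carrying $a$, and it *evicts* right tokens carrying $c$ at level $\lambda-1$.
  - If it is right, then $2K<\lambda\le3K+1$. It is supported by tokens carrying $c$ at levels below $3K$, and it evicts left tokens carrying $a$ at level $\lambda-1$.
- A *key* $(a,c,\lambda)$ is a left tile but not a token. It has support $\lambda+1$ with tokens carrying $a$, and it evicts right tokens carrying $c$ at level $\lambda-1$. If the code of $(a,c)$ scans $\square$, there is one *extension* key, with $\lambda=2K+1$. Otherwise there are two *refresh* keys, with $\lambda\in\{3K+1,3K+2\}$.
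- Each key has its own *replacement*, a right token that evicts that key. It has level $2K$ and support $2K+1$ with every right token. For a refresh it carries $c$. For an extension it carries $c$ with its share changed, so that the code has the same state but scans a blank.

Suppose a left tile is directly west of a right tile. If one evicts the other, their interaction is minus the support strength of the evicted tile. Otherwise it is $-2\tau$. No two types evict each other, so this is well defined.

Each key is tile 1 of its own *service piece*, a path with bonds of strength $2\tau$. With the key at $(0,1)$, a refresh piece occupies

$$(0,1),(0,2),(1,2),(2,2),$$

and an extension piece continues through

$$(3,2),(4,2),(5,2),(5,1),(5,0),(5,-1).$$

The other interactions of a service piece are as follows.

- Tile 3 has, on its south, $\lambda+1-2K$ with the key's replacement and $-2\tau$ with every other row-1 tile.
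- Tile 4 has $-\rho$ with any token beneath it. Here $\rho=\lambda+1-2K$ for a refresh and $\rho=1$ for an extension. Thus $1\le\rho\le K+3\le2K$.
- Tile 6 has, on its south, $-2$ with the plain right token $v$ carrying $(\square,0,0)$, and $-2\tau$ with every other row-1 tile.
- Tile 10 has $+1$ with a $D$ on its west.

```
 2    .  .  2  3  4  5  6  7
 1    L  a  1  c  v  v  .  8
 0    U  U  U  U  U  U  .  9
-1    D  D  D  D  D  D  . 10
```

*Figure 2: The sites of an extension piece. Tile 1 enters the hole between the tops a and c. A refresh piece has only tiles 1–4.*

All strengths other than those inside service pieces are less than $\tau$, so tokens are inert.

The seed uses plain tokens. Its left stack has two dummies, and its right stack ends with four copies of $v$. We maintain that the lowest three right tokens are copies of $v$. A fourth token carrying $\square$ lies on them, unless it has just been popped. In that case the code scans $\square$.

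**Cuts.** In every assembly described below, the negative edges total at most

$$(3K+3)+(K+3)+2\le\tau-2$$

in absolute value. So a cut containing two main bonds, or a bond of strength $2\tau$, is not unstable. These two kinds of bond connect the assembly, and a two-row frame is 2-edge-connected. An unstable cut must therefore isolate one token, the service piece, or a newly added $D$ with no $U$ above it.

Every token has a main bond and an incident support bond. Their total is at least $\tau+2K$. So we need to examine a token only when it is repelled.

**Filling the hole.** Suppose there is a hole and no service piece. Every other empty site offers at most one positive bond, of strength less than $\tau$.

A tile placed in the hole has strength at most $\tau-1$ if it lacks support, if the top facing it evicts it, or if their interaction is $-2\tau$. It must therefore be supported by one top and evict the other. This leaves exactly the following possibilities.

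- If the code scans $\square$, the extension key attaches.
- Otherwise, if the right top has level at least $3K$, the matching refresh key attaches.
- Otherwise the matching move token attaches, unless $M$ has halted, in which case the assembly is terminal.

The new tile is held with strength $(\tau-1)+(\lambda+1)-\lambda=\tau$. The evicted token is held with strength $\tau-1$, and it is the only part that can detach. For a move token, this detachment is the only possible step, and it completes the move.

**Servicing.** After a key attaches, tile 2 may follow. Tile 3 is kept out by its repulsion until the old right top has left.

By the reasoning used for the hole, only the replacement can fill the vacated site. Without tile 3 it has strength at most $\tau-2$. With tile 3 it has strength

$$(\tau-1)+(2K+1)-(\lambda+1)+(\lambda+1-2K)=\tau.$$

The rest of the piece grows concurrently. The token under tile 4 keeps strength at least $\tau+2K-\rho\ge\tau$.

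In an extension, tile 10 lets a $D$ attach at $(4,-1)$ with strength $\tau$. Then a $U$ attaches above it. Then $v$ attaches above that, with strength $\tau+2K-2$, while tile 6 excludes every other type. No other site offers strength $\tau$.

Once the old top has left, the piece is held with strength $\tau+\lambda$. Later arrivals change this strength as follows.

| replacement | tile 4 | new $D$ | new $v$ |
|---|---|---|---|
| $-2K$ | $-\rho$ | $+1$ | $-2$ |

For either kind of piece, the total is $\tau-1$ once all its arrivals are present, and at least $\tau$ before then. So the piece detaches only when it is complete and its work is done. The hole reopens, with the replacement as the right top.

The detached piece is stable. Each empty site beside it offers at most one positive bond, of strength less than $\tau$. It is therefore terminal.

**Cost.** Consider the sum of $(\text{level}-2K)$ over the tokens in the stacks. It starts at 0 and is never negative. A move raises it by 1, a refresh lowers it by at least $K$, and an extension leaves it unchanged. So there are at most $t/K$ refreshes, each discarding four tiles.

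There are at most $\min(s,t)$ extensions, each discarding ten tiles. Every evicted token outside the seed is recovered, and the main assembly has size $O(s)$. The run thus has $\Theta(t)$ steps and cost at most $4t/K+O(s)$. This completes the proof of Theorem 4.1. ∎

Only $O(1)$ tile types occur in refresh pieces. So if recovered tiles return to the supply, a finite supply suffices: $O(s+t/\tau)$ copies of each of those types and $O(s)$ copies of every other type.

## 5 Conclusion

With single-tile attachments, the reuse that a design can guarantee is limited by its temperature, however strong its glues are. Along weakest cuts the limit is $\Theta(\tau\log2\tau)$ steps per tile, and a general computation can achieve $\Theta(\tau)$ moves per discarded tile.

Several questions remain.

- Theorem 3.3(b) exhibits particular runs. We do not know whether a simulation can attain its extra factor $\log\tau$ in every run.
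- Theorem 4.1 does not cover temperature 1, or strength functions in which only equal glues interact.
- The bound of [1] also applies to two-handed assembly. Our proof of Theorem 3.1 does not, because it uses the fact that separated parts never rejoin.

## A Appendix

### A.1 Issues with the Choice of Cost

The following gadget iterates the basic displacement of [1]. A *slot* is a pair of vertically adjacent empty sites between two walls. A *ladder* is a sequence of tiles $z_0,z_1,\dots$ that use these two sites alternately. The tile $z_i$ has strength $i+1$ with the west wall, $\tau-1$ with the east wall, and $-(i+1)$ with $z_{i+1}$.

The tile $z_0$ attaches with strength $\tau$. Each $z_{i+1}$ then attaches with strength $\tau$, after which $z_i$ detaches with strength $\tau-1$. A ladder of $k$ tiles takes $2k-1$ steps and leaves $z_{k-1}$ in the slot. Its tiles are inert if $k\le\tau-1$.

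A longer ladder between rigid walls takes arbitrarily many steps with $O(1)$ tiles bound, but it releases sticky tiles. In the model of [1], each of these is a producible assembly that can immediately capture another tile. This is why we charge for them. Corollary 3.2 converts the charge back into bound tiles.

Seed tiles must also be counted, since dismantling a large seed can take many steps and leave little behind.

### A.2 Proof of Theorem 3.1

Fix a run with $a$ attachments and $d$ detachments, and put $N=N(S_t)$. *Mark* the following tiles for the whole run:

- every seed tile;
- every sticky tile;
- every tile that is adjacent to a sticky tile at the moment that sticky tile attaches.

Seed tiles and sticky tiles are never recovered. So the number $n$ of marked tiles satisfies $|\sigma|\le n\le5N$.

Call an edge *light* if it has an unmarked endpoint. Every light edge was created by the attachment of an inert tile. Its strength is therefore less than $\tau$, and at least $\tau-3(\tau-1)>-2\tau$.

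Call a detachment *major* if both sides contain marked tiles. Each major detachment increases the number of assemblies containing marked tiles, and this number never decreases. So there are fewer than $n$ major detachments. For each one, let $h$ be the total strength of the light edges that it cuts. Let $H$ be the sum of $\max(h,0)$ over all major detachments.

**Lemma A.1.** *We have $a\le52\tau N+H$ and $t\le2a+5N$.*

*Proof.* Let $\Lambda$ be the total strength of the light edges present. Initially $\Lambda=0$. At the end there are at most $2N$ edges, so $\Lambda\le2\tau N$.

Attaching an unmarked tile raises $\Lambda$ by at least $\tau$. Attaching a marked tile changes it by at least $-8\tau$. A detachment that is not major cuts only light edges, so it lowers $\Lambda$ by at most $\tau-1$. Using $d\le a+n$, from (1), we get

$$2\tau N\ \ge\ \tau a-9\tau n-(\tau-1)d-H\ \ge\ a-10\tau n-H.$$

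Both claims follow from $n\le5N$. ∎

**Proof of part (a).** Let $C\ge N$ be the cost. Every assembly has at most $2C$ edges, so $H\le2\tau Cn\le10\tau C^2$. Lemma A.1 then gives $t\le129\,\tau C^2$. ∎

For part (b), consider a major detachment of $\alpha$ into $X$ and $Y$. Let $f$ be the least number of edges in a cut of $\alpha$ that separates the marked tiles of $X$ from those of $Y$. Such a cut has the same non-light edges as $(X,Y)$. So if $(X,Y)$ is a weakest cut, then

$$h\le\tau f. \tag{3}$$

By Menger's theorem, $\alpha$ contains $f$ edge-disjoint simple paths, each from a marked tile of $X$ to a marked tile of $Y$. Fix such a family for every major detachment. A tile lies on at most four paths of one family.

The next lemma counts these paths. It applies the familiar device of charging the smaller half [2] in every region and at every scale.

**Lemma A.2.** *Let $A=|\sigma|+a$ be the number of tiles in the run. For every integer $k_0\ge1$,*

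$$\sum_{\text{major detachments}}f\ \le\ 1200\,k_0\,\big(n+2^{-k_0}A\big).$$

*Proof.* Let detached parts keep their coordinates, so that each tile has one position throughout the run. Different tiles may have the same position.

The assemblies of the run form a tree rooted at $\sigma$. An attachment gives an assembly one child, and a detachment gives it two. The assemblies containing a given tile form a downward path.

For a set $Q$ of positions and an assembly $\beta$ of the tree, let $m_Q(\beta)$ be the number of marked tiles positioned in $Q$ that occur in $\beta$ or in a descendant of $\beta$. This number never increases down the tree. At a detachment,

$$m_Q(\alpha)=m_Q(X)+m_Q(Y).$$

For each $k\ge k_0$, divide $\mathbb Z^2$ into a grid of squares of side $2^k$. A *box of scale $k$* is one such square together with its eight neighbors. A box has $9\cdot4^k$ positions, and every position lies in nine boxes of each scale. Let $Q_k(u)$ be the box whose central square contains the tile $u$. It contains every position within distance $2^k$ of $u$.

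*Crowded boxes.* Call a box $Q$ of scale $k$ *crowded* at a detachment if both $m_Q(X)$ and $m_Q(Y)$ are at least $8^k$.

The assemblies with $m_Q\ge8^k$ form a subtree with at most $m_Q(\sigma)/8^k$ leaves. The detachments at which $Q$ is crowded are its branching nodes, so there are at most that many. At each of them, at most $36\cdot4^k$ paths have an endpoint in $Q$. The sum of $m_Q(\sigma)$ over the boxes of one scale is $9n$. Hence the number of paths in the whole run with an endpoint in a crowded box is at most

$$\sum_{k\ge1}\frac{9n}{8^k}\cdot36\cdot4^k=324\,n.$$

Set these paths aside.

*Payments.* At a major detachment, let $Q$ be an uncrowded box of scale $k$ with $m_Q(\alpha)\ge1$. Its *smaller side* is whichever of $X$ and $Y$ has the smaller $m_Q$, with ties going to $X$. Every tile of the smaller side that lies in $Q$ is *demoted in $Q$*. It pays $2^{1-k}$, and it pays 1 more if it is marked and $k=k_0$.

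Follow the assemblies containing one tile. After its first demotion in $Q$, we have $m_Q<8^k$. Each later demotion starts from $m_Q\ge1$ and at least halves it. So the tile is demoted in $Q$ at most $3k+1\le4k$ times. All payments in the run therefore total at most

$$36k_0n+A\sum_{k\ge k_0}36k\,2^{1-k}\ \le\ 36k_0n+288\,k_0\,2^{-k_0}A. \tag{4}$$

*Every remaining path is paid for.* Consider a path with $\ell$ edges, from a marked $u\in X$ to a marked $v\in Y$, that was not set aside. We show that its tiles pay at least 1 at this detachment.

Let $k_1$ be the least integer with $k_1\ge k_0$ and $\ell\le2^{k_1}$. Consider the sequence

$$Q_{k_0}(u),\ \dots,\ Q_{k_1}(u),\ Q_{k_1}(v),\ \dots,\ Q_{k_0}(v).$$

Each of these boxes is uncrowded and contains a marked tile of $\alpha$, so each has a smaller side. If the smaller side of the first box is $X$, then $u$ pays 1. If the smaller side of the last box is $Y$, then $v$ pays 1.

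Otherwise two consecutive boxes have different smaller sides. Every tile of $\alpha$ lying in both boxes is then demoted in one of them. There are three cases.

- The boxes have scales $k$ and $k+1$ and belong to the same endpoint. Then $\ell>2^k$, by the choice of $k_1$. The first $2^k$ tiles of the path from that endpoint lie in both boxes, and each pays at least $2^{-k}$.
- The boxes are $Q_{k_1}(u)$ and $Q_{k_1}(v)$, with $k_1>k_0$. The whole path lies in both. It has more than $2^{k_1-1}$ tiles, and each pays at least $2^{1-k_1}$.
- The boxes are $Q_{k_0}(u)$ and $Q_{k_0}(v)$, with $k_1=k_0$. Then $u$ lies in both and pays 1.

A tile is on at most four paths at each detachment. So the number of remaining paths is at most four times (4). Adding $324n$ gives the lemma. ∎

**Proof of part (b).** Take $k_0=\lceil2\log(2400\tau)\rceil$. Both $k_0$ and $2400\tau$ are at most $2^{k_0/2}$, so $1200\,\tau k_02^{-k_0}\le\frac12$. By (3), Lemma A.2 and $A\le a+n$,

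$$H\le1200\,\tau k_0n+\tfrac12(a+n).$$

Substitute this into Lemma A.1 and move $a/2$ to the left side. Since $n\le5N$, we obtain $a=O(\tau k_0N)$. Hence $t=O(N\tau\log2\tau)$, with an absolute constant. ∎

### A.3 Proof of Theorem 3.3

The lower bounds follow from (2) and Theorem 3.1. For each upper bound we give one run of at least $t$ steps, which can then be truncated. Every tile of the run has its own type and its own glues. Interactions not listed have strength 0.

**Part (a).** The seed is a U-shaped path with bonds of strength $\tau$, whose two arms enclose $m$ slots. One round proceeds as follows.

1. Run a ladder of $\tau-1$ tiles in each slot. Each ladder leaves one tile, held with strength $2\tau-2$.
2. Attach a tile $p$ to the outside of an arm with strength $\tau$. Next to it, attach a tile $p'$ that has strength $2\tau m+\tau$ with $p$ and $-2\tau m$ with the arm.
3. Detach $p$, $p'$ and the $m$ remaining ladder tiles together. This cut has strength $\tau-2\tau m+m(2\tau-2)<\tau$.
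4. Separate the $m$ ladder tiles along cuts of strength 0.

A round has at least $m(2\tau-2)\ge m\tau$ steps, and it recovers all its tiles except $p$ and $p'$. So $t$ steps cost $O(m+t/(m\tau))$, with strengths of absolute value at most $3\tau m$. Taking

$$m=\Big\lfloor\min\big(g/(3\tau),\sqrt{t/\tau}\big)\Big\rfloor$$

gives the bound. ∎

**Part (b).** For $\tau<10$, growing a line of $t$ tiles suffices. Otherwise choose $k=2^L$ with $\tau/10<k\le\tau/5$, so that $L\ge1$. Let $b$ be a multiple of $k$.

For $0\le i<b$, *bar $i$* is a column of tiles at horizontal position $3i$, in rows $1,\dots,2k$. A *spine* is a row of tiles at height 0 or $2k+1$. A *comb* is a spine together with bars bonded to it. The seed is a comb with all $b$ bars and a top spine.

The run has stages $j=0,\dots,L-1$. At the start of stage $j$ there are $2^j$ combs, each holding the bars of one residue class modulo $2^j$. We treat these combs one at a time.

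Label the bars of the current comb $X,Y,X,Y,\dots$ from the west. Their number is even. We will split the comb into an *$X$-comb* with a top spine and a *$Y$-comb* with a bottom spine. One of these keeps the old spine, and the other gets a new one.

Put $W_0=\tau$, and define

$$d_j=3\cdot2^j-2,\qquad R_j=\frac b{2^{j+1}}\big(W_j+2kd_j+k^2\big)-(\tau-1),\qquad W_{j+1}=R_j+2\tau.$$

The sequence $W_j$ is increasing. A bar–spine bond that is to be cut in stage $j$ has strength $W_j$. All other bonds within combs have strength $W_L$.

We perform five operations on the current comb.

1. *Add the new spine.* It spans the columns from the first bar to the last, and it bonds only to the bars that will go with it. Grow it from the end next to one of its own bars. Leave out the tile at its other end, which we call the *wedge*.
2. *Fill the gaps.* Between each $X$-bar and the next $Y$-bar there are $d_j+1$ empty columns. Fill the eastern $d_j$ of them, from the top row down and from east to west. A filler tile in row $y$ has strength $y$ with its north neighbor and $\tau-y$ with its east neighbor. It therefore attaches with strength $\tau$, and it is inert.
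3. *Run ladders.* The remaining column of each gap consists of $k$ slots. Run a ladder of $k$ tiles in each slot, one slot at a time. The last tile of each ladder has strength $k$ with the $X$-bar.
4. *Split.* Attach the wedge. It has strength $W_L$ with its spine and $-R_j$ with the adjacent bar, which belongs to the other comb. Detach the $X$-comb from everything else. By the definition of $R_j$, this cut has strength $\tau-1$.
5. *Recover the inert tiles.* Detach the ladder tiles singly. Then detach the fillers singly, from the top row down and from west to east. Each cut has strength $\tau-1$, which for a filler in row $y$ arises as $(y-1)+(\tau-y)$.

Every detachment has strength $\tau-1$. It remains to show that no weaker cut exists at any of them.

*In operation 3.* Without the two active ladder tiles $z_i$ and $z_{i+1}$, the assembly has no negative edge and is stable. A cut that leaves this remainder whole has strength at least $\tau-1$.

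A cut that splits the remainder has strength at least $\tau$ there. Suppose it also contains the negative edge $z_iz_{i+1}$. If it splits the adjacent $X$-bar, its strength is at least $W_L-k\ge\tau$. Otherwise it separates $z_i$ or $z_{i+1}$ from that bar. The bond so cut has strength at least $i+1$, which cancels the negative edge.

*In operation 4.* A cut that splits either comb has strength at least $W_{j+1}-R_j=2\tau$. A cut with both combs on the same side avoids the negative edge. Its strength is at least $\tau$, as the earliest-attached tile on the other side shows.

For cuts that keep each comb whole and separate them, we exhibit a flow through the inert tiles.

- Send $2k$ units from the top spine down each filler column, and divert one unit eastward in each row. The vertical edge above row $y$ then carries exactly $y$ units.
- Send $k$ units from the $X$-bar through each remaining ladder tile and eastward along its row.

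A horizontal filler edge carries at most $d_j+k\le5k/2\le\tau-2k$ units. So no edge carries more than its strength. The flow ends in the $Y$-bars, and it saturates every edge between the $X$-comb and an inert tile. No other assignment of the inert tiles to the two sides can therefore give a weaker cut.

*In operation 5.* There are no negative edges, and splitting the comb costs at least $\tau$. Consider a cut that separates a set of inert tiles from the comb. If the set contains only ladder tiles, an east bond of strength $\tau-1$ is cut. Otherwise take the lowest row $y$ containing a filler of the set, and the easternmost such filler in that row. Its south and east bonds contribute $(y-1)+(\tau-y)=\tau-1$ to the cut.

So this is a weakest-cut run. Each stage has $b/2$ gaps, each with $k$ ladders of at least $k$ steps. The run therefore has at least $bk^2L/2$ steps.

The bars have $2kb$ tiles in all. There are $k$ spines, each with at most $3b$ tiles. At most $6kb$ inert tiles are bound at any time. Hence the cost is at most $11kb$.

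Finally, $t\ge\tau^3\log2\tau\ge k^3L$. Taking $b=k\lceil2t/(k^3L)\rceil$ gives at least $t$ steps, at cost at most

$$\frac{33\,t}{kL}=O\!\Big(\frac t{\tau\log2\tau}\Big).\qquad∎$$
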